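\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\dA}{\,\de x\,\de y}
\newcommand{\gsf}{g^{\mathrm{sf}}}
\newcommand{\zb}{\bar z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Hitchin's metric on the Hitchin section]{A short proof of the
asymptotics of Hitchin's metric on the Hitchin section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumas and Neitzke proved that Hitchin's metric $g$ on the
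$\mathrm{SL}(2)$ Hitchin section approaches the semiflat metric $\gsf$
exponentially fast along generic rays. We give a short proof, by showing
that $\gsf-g$ is the minimum of a nonnegative integral over vector fields
on the Riemann surface and then inserting one vector field. The argument
also gives $g\le\gsf$ everywhere, and recovers Mochizuki's doubled decay
rate with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Let $C$ be a compact Riemann surface of genus at least $2$. The moduli
space $\cM$ of stable $\mathrm{SL}(2)$-Higgs bundles on $C$ carries
Hitchin's hyperk\"ahler metric $g$ \cite{Hit87}. It contains a copy of the
space $\cB$ of holomorphic quadratic differentials, the \emph{Hitchin
section}.

Suppose $\phi_0\in\cB$ has simple zeros, and let $M(\phi_0)$ be the length
of its shortest saddle connection. A conjecture of Gaiotto, Moore and
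Neitzke \cite{GMN10,GMN13} implies that over the ray $t\phi_0$, as
$t\to\infty$,
\begin{equation}\label{eq:prediction}
 g=\gsf+O\bigl(\e^{-4\alpha t^{1/2}}\bigr)
\end{equation}
for all $\alpha<M(\phi_0)$. Here $\gsf$ is the explicit \emph{semiflat}
metric.

Mazzeo, Swoboda, Weiss and Witt \cite{MSWW} obtained polynomial decay.
Dumas and Neitzke \cite[Theorem 1]{DN} then proved \eqref{eq:prediction} on
$T\cB$ for $\alpha<\frac12M(\phi_0)$. Exponential decay on the full moduli
space and in higher rank is treated by Fredrickson \cite{Fre} and Mochizuki
\cite{Moc23}. Mochizuki \cite[Corollary 1.4]{Moc24} later reached all
$\alpha<M(\phi_0)$ at points of the Hitchin section, in every direction
tangent to $\cM$.

This paper gives a short proof of the theorem of Dumas and Neitzke,
including their statement about the implicit constant, for all
$\alpha<M(\phi_0)$. See Theorem~\ref{thm:main}.

\subsection{The strategy}
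Fix $\phi$ with simple zeros and a tangent vector $\dot\phi$. The Higgs
field $\varphi$ defines a function $c=|\varphi|^2/(2|\phi|)\ge1$. To each
smooth vector field $X$ on $C$ we attach two explicit densities
$\mu_X,\nu_X\ge0$. They vanish wherever $X$ is holomorphic and
$\cL_X\phi=\dot\phi$. The proof has two steps.
\begin{itemize}
\item \emph{An exact formula.} Integration by parts and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:intro}
 (\gsf_\phi-g_\phi)(\dot\phi,\dot\phi)
 =\min_X\int_C(c-1)\Bigl(\frac{\mu_X}{c}+\nu_X\Bigr).
\end{equation}
So the difference is nonnegative, and any single $X$ bounds it from above.
\item \emph{A test field.} We solve $\cL_X\phi=\dot\phi$ holomorphically on
disks about the zeros of $\phi$, and cut $X$ off near their boundaries. The
integrand is then supported far from the zeros, where the maximum principle
shows that $c-1$ is exponentially small.
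\end{itemize}

Thus the only PDE estimate is a $C^0$ bound for one scalar function. In
particular we never estimate a solution of the linearized equations, as the
earlier proofs do. The proof in \cite{DN} needs a $C^1$ estimate for the
harmonic metric based on an a priori bound of Minsky, pointwise estimates
for its variation, a comparison with a model variation on each disk, and a
long exactness computation. The proof in \cite[\S1.4]{Moc24} glues an
approximately harmonic form, identifies its cohomology class, and corrects
it using derivative estimates and a uniform bound for the inverse of a
Laplacian. Formula \eqref{eq:intro} replaces these steps.

\subsection{Outline}
Definitions and the main statement are in
\S\S\ref{sec:background}--\ref{sec:estimate}. Standard identities are
derived in \S\ref{sec:coordinates}, and the $C^0$ bound in \S\ref{sec:u}.
We prove \eqref{eq:intro} in \S\ref{sec:formula} and insert the test field
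in \S\ref{sec:final}. From the theory of Higgs bundles we assume only
Hitchin's foundational results, recalled in \S\ref{sec:background}.

\subsection{Origin of the ingredients}
The local holomorphic vector fields come from \cite[\S\S8, 10]{DN}. For
those fields, the forms $D'(\iota_X\varphi)$ of \S\ref{sec:formula} are the
local harmonic forms of \cite{Moc23,Moc24}. Mochizuki also uses cutoffs and
Stokes's theorem on the spectral curve, and he doubles the rate by showing
that the errors are quadratic. Hodge theory for the contraction of $\varphi$
with a Beltrami differential appears in work on the energy of harmonic maps
\cite{Tos}. Expressing a minimal norm as a dual maximum is a classical
device \cite{PS}. Decay estimates by the maximum principle go back to Minsky
\cite{Min}, and the Bessel function $I_0$ is used for this purpose in
\cite[\S5]{DN}. Our barrier combines it with the Gouy--Chapman solution
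$2\artanh\e^{-4x}$ of the one-dimensional equation. We have not found
\eqref{eq:intro}, or the inequality $g\le\gsf$, in the literature.

\subsection{Outlook}
The proof that the minimum in \eqref{eq:intro} equals $\gsf-g$ uses the
special form of the Higgs field. So, unlike \cite{Fre,Moc23,Moc24}, we treat
only $T\cB$. It would be interesting to extract the leading term of
$\gsf-g$ from \eqref{eq:intro}.

\section{Background}\label{sec:background}

The facts in this section are from \cite[\S\S4--6, 11]{Hit87}. Our
normalizations are those of \cite{DN}.

\subsection{The Hitchin section}
Choose a square root $\cL$ of $K_C$. The Hitchin section sends
$\phi\in\cB=H^0(C,K_C^2)$ to the stable Higgs bundle
\[
 \cE=\cL\oplus\cL^{-1},\qquad
 \varphi=\begin{pmatrix}0&-\phi\\1&0\end{pmatrix}.
\]

\subsection{Harmonic metrics}
Exactly one Hermitian metric $h$ of determinant $1$ on $\cE$ has Chern
connection $D$ satisfying
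\begin{equation}\label{eq:hitchin}
 F_D+[\varphi,\varphi^\dagger]=0.
\end{equation}
This metric is diagonal and depends smoothly on $\phi$.

\subsection{The hyperk\"ahler metric}\label{sec:hk}
Put $\Phi=\varphi-\varphi^\dagger$. Identify the bundles $(\cE,h)$ with one
$\mathrm{SU}(2)$-bundle $E$, and let $(\dot A,\dot\Phi)$ be the derivative
of $(D,\Phi)$ in the direction $\dot\phi\in\cB$. Its entries are
$\mathfrak{su}(E)$-valued $1$-forms, and such a form $\beta$ has squared
$L^2$ norm $-\int_C\tr(\beta\wedge\star\beta)$. The pure gauge variations
are
\[
 \rho(Y)=(-\de_DY,[Y,\Phi]),\qquad Y\in\Omega^0(\mathfrak{su}(E)).
\]
Subtracting one of them from $(\dot A,\dot\Phi)$ leaves a smooth variation
$(\dot A,\dot\Phi)^\perp$ orthogonal to all of them. By definition,
$g_\phi(\dot\phi,\dot\phi)=\|(\dot A,\dot\Phi)^\perp\|^2$.

\section{Metric estimate}\label{sec:estimate}

\subsection{The semiflat metric}
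Let $\cB'\subset\cB$ consist of the differentials whose zeros are all
simple. Each has $n=4\operatorname{genus}(C)-4$ zeros. For $\phi\in\cB'$ set
\[
 \gsf_\phi(\dot\phi,\dot\phi)=2\int_C\frac{|\dot\phi|^2}{|\phi|}.
\]

\subsection{Threshold and radius}\label{sec:flat}
Lengths are measured in the singular flat metric $|\phi|$. A \emph{saddle
connection} is a geodesic segment that meets the zero set exactly at its
endpoints, which may coincide. The \emph{threshold} $M(\phi)$ is the least
length of one, so $M(t\phi)=t^{1/2}M(\phi)$. The \emph{radius} $r(q)$ is the
distance from $q\in C$ to the zero set. Following geodesics out from a point
gives two kinds of disks.
\begin{itemize}
\item[(a)] If $r(q)>0$, there is a holomorphic immersion
$\{|\zeta|<r(q)\}\to C\setminus\phi^{-1}(0)$ that sends $0$ to $q$ and pulls
$\phi$ back to $\de\zeta^2$.
\item[(b)] The set $\{r<\frac12M(\phi)\}$ is a disjoint union of disks
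$U_1,\dots,U_n$. Each is a round disk about $0$ in a coordinate $z$ with
$\phi=z\,\de z^2$ and $r=\frac23|z|^{3/2}$.
\end{itemize}
For (b), grow disks about the zeros until they first touch each other or
themselves. The two radii ending at a point of tangency form a saddle
connection, so each has length at least $\frac12M(\phi)$.

\subsection{The estimate}
\begin{thm}\label{thm:main}
For every $\phi\in\cB'$ we have $g_\phi\le\gsf_\phi$. There is an absolute
constant $K$ such that, if $M(\phi)\ge8$,
\begin{equation}\label{eq:uniform}
 \gsf_\phi-g_\phi\le K\,M(\phi)^3\,\e^{-4M(\phi)}\,\gsf_\phi .
\end{equation}
Moreover, fix a norm $\|\cdot\|$ on $\cB$. If $\phi_0\in\cB'$ and
$\alpha<M(\phi_0)$, then
\begin{equation}\label{eq:main}
 \bigl|(g_{t\phi_0}-\gsf_{t\phi_0})(\dot\phi,\dot\phi)\bigr|
 \le K'\,\e^{-4\alpha t^{1/2}}\|\dot\phi\|^2
\end{equation}
for all $\dot\phi\in\cB$ and $t\ge64/M(\phi_0)^2$. For the given norm, $K'$
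depends only on $\alpha$, $M(\phi_0)$ and the genus of $C$.
\end{thm}

The case $\alpha<\frac12M(\phi_0)$ of the last assertion is
\cite[Theorem 1]{DN}.

\section{Coordinate computations}\label{sec:coordinates}

From now on we fix $\phi\in\cB'$ and $\dot\phi\in\cB$, and abbreviate
$g_\phi(\dot\phi,\dot\phi)$ and $\gsf_\phi(\dot\phi,\dot\phi)$ to $g$ and
$\gsf$. In a coordinate $z=x+\I y$, write $\phi=P\,\de z^2$ and
$\dot\phi=\dot P\,\de z^2$.

\subsection{Unitary gauge}
In the frame $(\de z^{1/2},\de z^{-1/2})$ write $h=\diag(\e^{-u},\e^u)$.
Equation \eqref{eq:hitchin} reads
\begin{equation}\label{eq:u}
 u_{z\zb}=\e^{2u}-\e^{-2u}|P|^2.
\end{equation}
The unitary frames $(\e^{u/2}\de z^{1/2},\e^{-u/2}\de z^{-1/2})$ have
diagonal transition functions independent of $\phi$, and we use them to
define $E$. In these frames $D$ is diagonal and $\varphi=\theta\,\de z$,
where
\begin{equation}\label{eq:theta}
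 \theta=\begin{pmatrix}0&-\e^{-u}P\\ \e^u&0\end{pmatrix},\qquad
 \tr\theta^2=-2P,\qquad
 [\theta^\dagger,\theta]=(\e^{2u}-\e^{-2u}|P|^2)\,\kappa,
\end{equation}
and $\kappa=\diag(1,-1)$. Holomorphicity of $\varphi$ and \eqref{eq:hitchin}
become
\begin{equation}\label{eq:local}
 D_{\zb}\theta=0,\qquad [D_z,D_{\zb}]+[\theta,\theta^\dagger]=0.
\end{equation}

\subsection{The variation}
Write $(a,b)$ for an $\mathfrak{sl}(E)$-valued $1$-form
$a\,\de\zb+b\,\de z$. With $|a|^2=\tr(aa^\dagger)$, put
\[
 \|(a,b)\|^2=4\int_C\bigl(|a|^2+|b|^2\bigr)\dA,\qquad
 N(a,b)=D_za-[\theta^\dagger,b].
\]
Define $\tau=(a,b)$ by
$(\dot A,\dot\Phi)^\perp=(a\,\de\zb-a^\dagger\de z,\;b\,\de z-b^\dagger\de\zb)$.
This correspondence is an isometry for the norm of \S\ref{sec:hk}, so
$g=\|\tau\|^2$. For a smooth section $s$ of $\mathfrak{sl}(E)$ let
\[
 D's=([\theta^\dagger,s],\,D_zs),\qquad D''s=(D_{\zb}s,\,[\theta,s]).
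\]
The next lemma is standard. Its first two parts express the harmonicity of
$\tau$ and the K\"ahler identities; compare \cite{Sim} and
\cite[\S2.2]{Fre}.

\begin{lem}\label{lem:tau}
For every such $s$:
\begin{itemize}
\item[(i)] $g=\|\tau-D's\|^2-\|D''s\|^2$;
\item[(ii)] $N(\tau-D's)=0$;
\item[(iii)] $\tr(\theta b)=-\dot P$, and $a$ is diagonal.
\end{itemize}
\end{lem}

\begin{proof}
The equations \eqref{eq:local} and $\tr\theta^2=-2P$ are gauge invariant.
Hence $\tau$ satisfies their linearizations, which are
\begin{equation}\label{eq:linear}
 D_{\zb}b=[\theta,a],\qquad N(\tau)+N(\tau)^\dagger=0,\qquad
 \tr(\theta b)=-\dot P.
\end{equation}

(i) The adjoints of $D_z$ and $\ad\theta$ are $-D_{\zb}$ and
$\ad\theta^\dagger$. So \eqref{eq:linear} and \eqref{eq:local} give
\begin{align*}
 \langle\tau,D's\rangle
 &=4\int_C\bigl\langle[\theta,a]-D_{\zb}b,\;s\bigr\rangle\dA=0,\\
 \|D's\|^2-\|D''s\|^2
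 &=4\int_C\bigl\langle\bigl([D_z,D_{\zb}]+\ad[\theta,\theta^\dagger]\bigr)s,
 \;s\bigr\rangle\dA=0.
\end{align*}
Now apply Pythagoras' theorem.

(ii) The variation $\rho(Y)$ corresponds to $-D''Y$. Orthogonality to it
says that $\operatorname{Re}\int_C\langle N(\tau),Y\rangle\dA=0$ for all
$Y\in\Omega^0(\mathfrak{su}(E))$. Since $N(\tau)$ is skew-Hermitian by
\eqref{eq:linear}, it vanishes. Also $N(D's)=[D_z\theta^\dagger,s]=0$.

(iii) It remains to treat $a$. The isometry
$(\beta_1,\beta_2)\mapsto(\kappa\beta_1\kappa,-\kappa\beta_2\kappa)$ fixes
$(\dot A,\dot\Phi)$, because $D$ is diagonal and $\Phi$ is off-diagonal for
every $\phi$. It sends $\rho(Y)$ to $\rho(\kappa Y\kappa)$. Hence it fixes
$(\dot A,\dot\Phi)^\perp$, and $\kappa a\kappa=a$.
\end{proof}

\section{Estimates for the density \texorpdfstring{$u$}{u}}\label{sec:u}

On $C\setminus\phi^{-1}(0)$ we have the coordinate-independent functions
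\[
 w=u-\tfrac12\log|P|,\qquad c=\cosh2w=\frac{|\theta|^2}{2|P|}.
\]

\begin{lem}\label{lem:w}
We have $w>0$. At points with $r\ge1$ we have $c-1\le1000\,r\,\e^{-8r}$.
\end{lem}

\begin{proof}
In a coordinate with $\phi=\de\zeta^2$, equation \eqref{eq:u} is
$\Delta w=8\sinh2w$. Since $w\to+\infty$ at the zeros of $\phi$, it attains
a minimum, and there $\sinh 2w\ge0$. So $w\ge0$, and the strong maximum
principle gives $w>0$.

For the upper bound at a point $q$, pull $w$ back to the disk of
\S\ref{sec:flat}(a). Fix $0<\ell<r(q)$. On $|\zeta|<\ell$ define
\[
 v=\frac{I_0(4|\zeta|)}{I_0(4\ell)},\qquad W=2\artanh v,\qquad
 \text{where } I_0(x)=\frac1{2\pi}\int_{-\pi}^{\pi}
 \e^{x\cos\vartheta}\,\de\vartheta .
\]
Here $0<v<1$. As $v$ is a positive multiple of the average of the functions
$\exp(4\operatorname{Re}(\e^{\I\vartheta}\zeta))$, we have $\Delta v=16v$
and $|\nabla v|\le4v$. Therefore
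\[
 \Delta W=\frac{2\Delta v}{1-v^2}+\frac{4v|\nabla v|^2}{(1-v^2)^2}
 \le\frac{32v(1+v^2)}{(1-v^2)^2}=8\sinh2W.
\]
Since $W\to+\infty$ as $|\zeta|\to\ell$, the function $w-W$ has an interior
maximum. At that point $0\ge\Delta(w-W)\ge8(\sinh2w-\sinh2W)$, so $w\le W$
there, and hence on the whole disk. Setting $\zeta=0$ and letting
$\ell\to r(q)$ gives
\[
 \tanh(w/2)\le\delta:=1/I_0(4r).
\]

Now let $r\ge1$. Then $\delta\le1/I_0(4)\le\frac15$, so
\[
 c-1=2\sinh^2w\le\frac{8\delta^2}{(1-\delta^2)^2}\le9\delta^2 .
\]
Restricting the integral to $|\vartheta|\le x^{-1/2}$ shows that
$I_0(x)\ge\e^{x-1/2}/(\pi\sqrt x)$ for $x\ge1$. Thus
$9\delta^2\le36\pi^2\e\cdot r\,\e^{-8r}\le1000\,r\,\e^{-8r}$.
\end{proof}

\section{An exact formula}\label{sec:formula}

Let $X=\xi\,\partial_z$ be a smooth vector field of type $(1,0)$ on $C$. The
$(2,0)$-part of $\dot\phi-\cL_X\phi$ is $Q\,\de z^2$, where
\[
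 Q=\dot P-\xi P_z-2P\xi_z .
\]
Define integrable densities on $C$ by
\[
 \mu_X=\frac{2|Q|^2}{|P|}\dA,\qquad \nu_X=8|P|\,|\xi_{\zb}|^2\dA .
\]

\begin{thm}\label{thm:formula}
For every $X$,
\begin{align}
 \gsf&=\int_C(\mu_X-\nu_X),\label{eq:sf}\\
 g&\ge\int_C\Bigl(\frac{\mu_X}{c}-c\,\nu_X\Bigr),\label{eq:g}
\end{align}
and equality holds in \eqref{eq:g} for some $X$. Consequently
\begin{equation}\label{eq:formula}
 \gsf-g=\min_X\int_C(c-1)\Bigl(\frac{\mu_X}{c}+\nu_X\Bigr).
\end{equation}
\end{thm}

\begin{proof}
\emph{The identity \eqref{eq:sf}.} Let $\Sigma\to C$ be the branched double
cover on which $\sqrt\phi$ is defined. Near each ramification point,
$\sqrt P$ is a local coordinate on $\Sigma$. So
$\omega=\dot P\,\de z/(2\sqrt P)$ is a holomorphic $1$-form, and
$\xi\sqrt P$ a smooth function, on all of $\Sigma$. The closed form
\[
 \omega_X=\omega-\de\bigl(\xi\sqrt P\bigr)
 =\frac{Q}{2\sqrt P}\,\de z-\sqrt P\,\xi_{\zb}\,\de\zb
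\]
satisfies
$2\I\int_\Sigma\omega_X\wedge\overline{\omega_X}=\int_C(\mu_X-\nu_X)$. By
Stokes's theorem this number does not depend on $X$. For $X=0$ it is $\gsf$.

\emph{The inequality \eqref{eq:g}.} Take $s=\iota_X\varphi=\xi\theta$ in
Lemma~\ref{lem:tau}. Then
\[
 D''s=(\xi_{\zb}\theta,\,0),\qquad
 \tau-D's=\bigl(a-\xi[\theta^\dagger,\theta],\;\psi\bigr),\qquad
 \text{where }\psi=b-\xi_z\theta-\xi D_z\theta .
\]
By Lemma~\ref{lem:tau}(i),
\begin{equation}\label{eq:squares}
 g=4\int_C\Bigl(\bigl|a-\xi[\theta^\dagger,\theta]\bigr|^2+|\psi|^2
 -|\theta|^2|\xi_{\zb}|^2\Bigr)\dA .
\end{equation}
We have $\tr(\theta b)=-\dot P$, $\tr\theta^2=-2P$ and
$\tr(\theta D_z\theta)=-P_z$. So $\tr(\theta\psi)=-Q$, and the
Cauchy--Schwarz inequality for matrices gives
\begin{equation}\label{eq:cs}
 |\psi|^2\ge|Q|^2/|\theta|^2,
\end{equation}
with equality where $\psi$ is a multiple of $\theta^\dagger$. Drop the first
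term in \eqref{eq:squares}, apply \eqref{eq:cs} to the second, and
substitute $|\theta|^2=2c|P|$. The result is \eqref{eq:g}.

\emph{Equality.} The matrix $a$ is traceless and diagonal. By
\eqref{eq:theta} and $w>0$, the matrix $[\theta^\dagger,\theta]$ is a
positive multiple of $\kappa$ at every point of $C$, including the zeros of
$\phi$. Hence $a=\xi[\theta^\dagger,\theta]$ for a unique smooth $\xi$.
Being the quotient of a $(0,1)$-form by a $(1,1)$-form, $\xi$ defines a
global vector field $X$.

For this $X$ the first term in \eqref{eq:squares} vanishes and
$\tau-D's=(0,\psi)$. Lemma~\ref{lem:tau}(ii) now says that
$[\theta^\dagger,\psi]=0$. A nonzero element of $\mathfrak{sl}_2(\mathbb C)$
commutes only with its own multiples in $\mathfrak{sl}_2(\mathbb C)$, so
\eqref{eq:cs} is an equality everywhere. Thus \eqref{eq:g} is an equality.

Subtracting \eqref{eq:g} from \eqref{eq:sf} gives \eqref{eq:formula}.
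\end{proof}

\section{Exponential asymptotics}\label{sec:final}

We now prove Theorem~\ref{thm:main}. Since $c\ge1$, formula
\eqref{eq:formula} gives $g\le\gsf$. Assume from here on that
$R=\frac12M(\phi)\ge4$.

\medskip
\textbf{The test field.}
On each disk $U_i$ of \S\ref{sec:flat}(b) we have $P=z$. Expand $\dot P$ and
define $\chi$ by
\[
 \dot P=\sum_{k\ge0}p_kz^k,\qquad \chi=\sum_{k\ge0}\frac{p_k}{2k+1}z^k,
\]
so that $\chi+2z\chi_z=\dot P$. Choose a smooth function $\eta(r)$ with
$|\eta'|\le2$, equal to $1$ for $r\le R-1$ and to $0$ for $r\ge R-\frac14$.
Let $X=\eta(r)\chi\,\partial_z$ on each $U_i$, and $X=0$ elsewhere.

Where $r<R-1$, both $\mu_X$ and $\nu_X$ vanish. Where $r\ge R-1$,
Lemma~\ref{lem:w} gives $c-1\le1000R\,\e^{8-8R}$. So \eqref{eq:formula} and
\eqref{eq:sf} yield
\begin{equation}\label{eq:test}
 \gsf-g\le1000R\,\e^{8-8R}\int_C(\mu_X+\nu_X)
 =1000R\,\e^{8-8R}\Bigl(\gsf+2\int_C\nu_X\Bigr).
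\end{equation}

On $U_i$ we have $|r_{\zb}|=\frac12|z|^{1/2}$, so
$|\xi_{\zb}|^2\le|z|\,|\chi|^2$. By Parseval's identity, the mean of
$|\chi|^2$ on any circle about $0$ is at most that of $|\dot P|^2$. Since
$|z|^3<\frac94R^2$ on $U_i$,
\[
 \int_{U_i}\nu_X\le8\int_{U_i}|z|^2|\chi|^2\dA
 \le8\int_{U_i}|z|^2|\dot P|^2\dA
 \le18R^2\int_{U_i}\frac{|\dot P|^2}{|P|}\dA .
\]
Summing over $i$ gives $\int_C\nu_X\le9R^2\gsf$. Then \eqref{eq:test}
becomes
\[
 \gsf-g\le1000\,\e^8R\,(1+18R^2)\,\e^{-8R}\,\gsf,
\]
which proves \eqref{eq:uniform}.

\medskip
\textbf{Passing to a fixed norm.}
To obtain the stated dependence of $K'$, we bound $\gsf$ uniformly in
$\phi$. Let $\e^{2\sigma}|\de z|^2$ be the metric of curvature $-4$ on $C$,
which has area $\pi n/4$. All norms on $\cB$ are equivalent, so we may take
$\|\dot\phi\|=\sup_C\e^{-2\sigma}|\dot P|$.

Where $r\ge1$, the Schwarz--Pick lemma for the unit disk in
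\S\ref{sec:flat}(a) gives $\e^{2\sigma}\le|P|$, and hence
$|\dot P|^2/|P|\le\|\dot\phi\|^2\e^{2\sigma}$. The set $\{r<1\}$ is covered
by the $n$ disks $\{|z|<2\}\subset U_i$. Since $U_i$ contains $\{|z|<3\}$,
the same lemma gives $\e^\sigma\le3/(9-|z|^2)<1$ on these disks, and hence
$|\dot P|^2/|P|\le\|\dot\phi\|^2/|z|$. Integrating,
\begin{equation}\label{eq:norm}
 \gsf\le2\Bigl(\frac{\pi n}4+4\pi n\Bigr)\|\dot\phi\|^2
 \le9\pi n\,\|\dot\phi\|^2 .
\end{equation}

\medskip
\textbf{Summing up.}
Take $\phi=t\phi_0$ with $t\ge64/M(\phi_0)^2$, so that
$M(\phi)=t^{1/2}M(\phi_0)\ge8$. Then $g\le\gsf$, \eqref{eq:uniform} and
\eqref{eq:norm} give \eqref{eq:main} with
\[
 K'=9\pi nK\,\sup_{m>0}\;m^3\e^{-4m(1-\alpha/M(\phi_0))}.
\]
This is finite for $\alpha<M(\phi_0)$, and it depends only on $\alpha$,
$M(\phi_0)$ and the genus. Theorem~\ref{thm:main} is proved. \qed

\end{document}
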